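\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\biv}{\partial_x\wedge\partial_y}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}
\newcommand{\tZ}{\widetilde Z}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\coker}{coker}

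\begin{document}

\begin{center}
{\bf\Large Poisson cohomology in dimension two:\\[2pt] arbitrary singularities}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the Poisson cohomology of every nonzero analytic or formal germ of Poisson
structure on $\K^2$ ($\K=\R$ or $\C$). The singularity need be neither quasihomogeneous nor
isolated. We do the same for ${\cal C}^\infty$ germs which are analytic up to a unit and a
change of coordinates. We then pass from germs to surfaces. This gives the cohomology of every
nonzero holomorphic Poisson structure on a connected complex surface, and of every
${\cal C}^\infty$ Poisson structure on a compact surface for which it is finite-dimensional.
\end{abstract}

\section{Introduction}

On a surface, a Poisson structure is locally of the form $\Pi=F\,\biv$, where $F$ is any
function. The cohomology that Lichnerowicz [Li] attached to $\Pi$ is therefore a question about
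the singularities of the curve $F=0$.

Nakanishi [N] answered it for quadratic $F$, and Roger and Vanhaecke [RV] studied homogeneous
$F$. Monnier [Mo1] computed the cohomology of the germs for which $F$ is, up to a unit, a
quasihomogeneous polynomial with an isolated singularity. These include Arnold's normal forms
[A]. Qi and Zhou [QZ] studied products and brackets for the same germs.

On compact oriented real surfaces, Radko [R] treated smooth zero curves, and Lanius [La] allowed
singularities modelled on concurrent lines. On complex surfaces, Pym and Schedler
[PS, Theorem 4.7], following Goto [Go], considered a reduced zero curve with quasihomogeneous
singularities. They showed that the Poisson cohomology is then the cohomology of the complement
of the curve, plus the Tjurina algebras of the singular points in degree two (see also
[MPS, Theorem 5.1]).

In this paper we remove both quasihomogeneity and reducedness. Write $F=ef$ up to a unit, where
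$f$ is the reduced equation of the curve. Let $b$, $\mu$, $\delta$ be the number of complex
branches, the Milnor number and the delta invariant of $f$, and let $A$ be the ring of germs. We
prove (Theorems \ref{H1} and \ref{H2}) that
\[
H^1(\Pi)\simeq\K^{b}\oplus A/(e),\qquad
H^2(\Pi)\simeq\K^{2\delta}\oplus A/(e),\qquad 2\delta=\mu+b-1 .
\]
For a holomorphic structure on a complex surface $S$, with zero divisor $D$ and
$E=D-D_{\rm red}$, we obtain (Theorem \ref{global})
\[
H^k(S,\Pi)\simeq H^k(S\setminus D,\C)\oplus H^{k-1}(\cO_E(E))\oplus H^{k-2}(\cO_E(D)),
\]
with one more summand $\C^{\mu_p}$ in degree two for each singular point $p$ of $D_{\rm red}$.
So it is the Milnor number, and not the Tjurina number, which appears in general. Theorem
\ref{real} is the counterpart for real surfaces, and Corollary \ref{poly} the one for polynomial
structures.

One hypothesis remains, in the ${\cal C}^\infty$ case only: $F$ must be of analytic type
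(Definition \ref{type}). For the other ${\cal C}^\infty$ germs we prove only that $H^2$ is
infinite-dimensional. Our last example shows that their $H^1$ need not be given by the formula
above.

Several ingredients are borrowed. The translation of the Poisson complex into forms with poles
is used in [Mo2], [Go] and [PS]. Residues of logarithmic forms are due to K.~Saito [S2]. The
separation of a smooth problem into a formal part and a flat part is used in [Gi] and [Mo1].
The classification of $\Pi$ with a fixed reduced zero curve belongs to the theory of powers of
volume forms of Varchenko [V] and Lando [Ld]. For reduced analytic germs, the count in part 2 of
Theorem \ref{H2} is the infinitesimal side of that problem, and we claim no priority for it in
that case.

Section 2 collects facts on plane curves. In section 3 we replace the Poisson complex by a
complex in which the multiplicities can be changed one at a time. The cohomology is computed in
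section 4.

\section{Branches and multiplicities}

We denote by $A$ one of the rings $\K\{x,y\}$, $\K[[x,y]]$ or, if $\K=\R$, the ring $\E$ of
${\cal C}^\infty$ germs at $0$. We speak of the analytic, formal and ${\cal C}^\infty$ cases.
We write $\Omega^k$ for the $k$-forms with coefficients in $A$, and $\nu=dx\wedge dy$. A germ
$F$ has {\bf finite codimension} if $A/(F_x,F_y)$ is finite-dimensional. When $F(0)=0$, this
means that the Taylor series of $F$ is nonzero and has no multiple factor.

\begin{defi}\label{type}
A germ $F\in A$ is of {\bf analytic type} if, in suitable coordinates, it is the product of a
unit of $A$ and a nonzero convergent series.
\end{defi}

By Tougeron's theorem (see [AGV]), a germ of finite codimension is a polynomial in suitable
coordinates, so it is of analytic type. Every nonzero formal series is also of analytic type:
apply the same theorem to the product of its distinct irreducible factors, and recall that an
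irreducible convergent series stays irreducible as a formal series.

\medskip\noindent{\bf Notations.}
Let $F$ be of analytic type with $F(0)=0$. In suitable coordinates
\[
F=u\,ef,\qquad f=f_1\cdots f_b,\qquad e=f_1^{m_1-1}\cdots f_b^{m_b-1},
\]
where $u$ is a unit of $A$, $m_i\geq1$, and the $f_i\in\C\{x,y\}$ are irreducible and pairwise
coprime. If $\K=\R$, we choose the $f_i$ so that $b-2s$ of them are real and the others form $s$
conjugate pairs. After a linear change of coordinates, $x$ does not divide $f$.

Let $C$ be the complex curve $f=0$ and $C_i$ its branches. Let $I_{ij}>0$ be the intersection
number of $C_i$ and $C_j$. We denote by $\Lambda$ the space of forms
$\sum\lambda_i\,df_i/f_i$, with $\lambda_i\in\C$, which are defined over $\K$. It has dimension
$b$. If $\K=\R$, a conjugate pair contributes the forms $d\log|f_i|$ and $d\arg f_i$.

\medskip
In the rest of this section, $A=\C\{x,y\}$ or $\C[[x,y]]$. We put
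\[
Q_f=A/(f_x,f_y),\qquad \mu=\dim Q_f,\qquad\tau=\dim Q_f/fQ_f .
\]
Let $O=A/(f)$, let $\tO$ be its normalisation, and let $\delta=\dim\tO/O$. The ring $\tO$ is a
product of $b$ rings of series in one variable $t_i$, and $O[1/x]$ is the product of their fields
of fractions. The element $f_y$ is invertible in $O[1/x]$. Let $\tOm=d\tO$ be the space of
$1$-forms without poles on the normalisation, and put
\[
\sigma=dx/f_y=-dy/f_x .
\]
We use three classical results.
\begin{itemize}
\item (Gorenstein, Rosenlicht; [Se, Ch.~IV].) We have $\tOm\subset O\sigma$ and
$\dim O\sigma/\tOm=\delta$.
\item (Milnor [Mi, Theorem 10.5].) We have $2\delta=\mu+b-1$.
\item (Saito [S1].) We have $\mu=\tau$ if and only if $f$ is quasihomogeneous in suitable
coordinates.
\end{itemize}

\begin{lem}\label{koszul}
For $h\in A\setminus\{0\}$, let $C(h)$ be the complex $\Omega^\bullet/h\Omega^\bullet$ with
differential $df\wedge$. Then $H^0(C(h))=0$, and $H^1(C(h))$ and $H^2(C(h))$ are the kernel and
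the cokernel of $h\colon Q_f\to Q_f$. In particular they have the same finite dimension.
\end{lem}

\begin{proof}
Since $f$ has finite codimension, the only cohomology of the Koszul complex
$(\Omega^\bullet,df\wedge)$ is $Q_f$, in degree $2$. Take the long exact sequence of
multiplication by $h$.
\end{proof}

For $G\in A[1/x]$ we put $\Res(G\nu/f)=G\sigma$. If $\beta\in\Omega^1[1/x]$, then
$\Res(\beta\wedge df/f)$ is the restriction of $\beta$ to $C$. We also put
\[
R=\{\rho\in O[1/x]\ :\ \rho f_x\in O,\ \rho f_y\in O\}.
\]

\begin{lem}\label{res}
1. Let $\eta\in\Omega^1[1/x]$ satisfy $df\wedge\eta\equiv0 \bmod f$. Then
$\eta\equiv\rho\,df \bmod f$ for a unique $\rho\in O[1/x]$, and $\Res d(\eta/f)=d\rho$.

2. The elements $\rho$ obtained from forms $\eta\in\Omega^1$ are exactly those of $R$. We have
$\tO\subset R$ and $\dim R/\tO=\tau-\delta$.
\end{lem}

\begin{proof}
The existence and uniqueness of $\rho$ come from the invertibility of $f_y$. Lift $\rho$ to
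$A[1/x]$ and write $\eta=\rho\,df+f\beta$. Then $d(\eta/f)=d\rho\wedge df/f+d\beta$, which proves
the first part.

The first claim of the second part is the definition of $R$. It shows that
$R/O\simeq H^1(C(f))$, which has dimension $\tau$ by Lemma \ref{koszul}. Finally, if
$\rho\in\tO$, then $\rho f_y\sigma=\rho\,dx$ and $\rho f_x\sigma=-\rho\,dy$ lie in
$\tOm\subset O\sigma$. Hence $\rho\in R$.
\end{proof}

Let $\Lambda^2\subset f^{-1}\Omega^2$ be the span of the forms $\alpha\wedge\beta$ with
$\alpha,\beta\in\Lambda$. For $\omega\in\Lambda^2$, let $r(\omega)\in\C^b$ be the list of the
residues of the $1$-form $\Res\omega$ at the points $t_j=0$.

\begin{lem}\label{wedge}
For $\omega\in\Lambda^2$, the form $\Res\omega$ has at most simple poles. If
$(\varepsilon_j)$ is the standard basis of $\C^b$, then for $i\neq j$
\begin{equation}\label{cup}
r\Big(\frac{df_i}{f_i}\wedge\frac{df_j}{f_j}\Big)=I_{ij}(\varepsilon_j-\varepsilon_i).
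\end{equation}
Hence $r$ has rank $b-1$. For $\alpha\in\Lambda$, we have $r(\alpha\wedge df/f)=0$ if and only
if $\alpha\in\C\,df/f$.
\end{lem}

\begin{proof}
The residue of $df_i\wedge df_j/(f_if_j)$ is $df_i/f_i$ on $C_j$, $-df_j/f_j$ on $C_i$, and $0$
on the other branches. This gives all but the last claim. If $\alpha=\sum\lambda_i\,df_i/f_i$,
then $r_j(\alpha\wedge df/f)=\sum_{i\ne j}I_{ij}(\lambda_i-\lambda_j)$. Therefore
\[
\sum_j\bar\lambda_j\,r_j(\alpha\wedge df/f)=-\sum_{i<j}I_{ij}|\lambda_i-\lambda_j|^2,
\]
which vanishes only if all the $\lambda_i$ are equal.
\end{proof}

\section{Local models of the Poisson complex}

Now $A$ is any of our rings, and $\Pi=F\,\biv$ with $F=uef$ as above. The differential of the
Poisson complex is given by
\[
d_\Pi g=FH_g,\qquad d_\Pi X=(X.F-F\dv X)\,\biv ,
\]
where $H_g=g_y\partial_x-g_x\partial_y$. The inverse of $\Pi$ defines a multiplicative map
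$\Phi$ from multivectors to forms with poles:
\[
\Phi(g)=g,\qquad\Phi(X)=\frac{\iota_X\nu}{F},\qquad\Phi(G\,\biv)=\frac{G\nu}{F^2}.
\]
We have $\Phi(d_\Pi g)=dg$ and $\Phi(d_\Pi X)=-d\Phi(X)$. The sign has no effect on cohomology,
so we identify $H^\bullet(\Pi)$ with the cohomology of the complex
\[
K(F):\qquad A\longrightarrow F^{-1}\Omega^1\longrightarrow F^{-2}\Omega^2 .
\]
This complex does not depend on the unit $u$. We compare it with
\[
L(F):\qquad e^{-1}A\longrightarrow (ef)^{-1}\Omega^1\longrightarrow (ef^2)^{-1}\Omega^2 ,
\]
which is a complex because $f\,de/e$ has no pole. Note that $L(f)=K(f)$. The union of the
complexes $L(Ff^k)$ is $M=\Omega^\bullet[1/f]$.

\begin{lem}\label{KL}
We have $H^0(\Pi)=H^0(L(F))=H^0(M)=\K$, and there are exact sequences
\begin{gather*}
0\to e^{-1}A/A\stackrel{d}{\to}H^1(\Pi)\to H^1(L(F))\to0,\\
0\to H^2(L(F))\to H^2(\Pi)\to A/(e)\to0 .
\end{gather*}
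The last map sends the class of $G\,\biv$ to the class of $G$.
\end{lem}

\begin{proof}
The kernel of $d$ on $A[1/f]$ is $\K$. This is clear in the analytic and formal cases. In the
${\cal C}^\infty$ case, suppose that $a/f^k$ is locally constant where $f\ne0$. Since $a$ is
smooth, the constants agree on the two sides of each regular point of $f=0$. As a punctured disc
is connected, $a/f^k$ is constant.

The two sequences follow, because $K(F)$ and $L(F)$ have the same term in degree one, and
$G\nu/F^2\in(ef^2)^{-1}\Omega^2$ if and only if $e$ divides $G$.
\end{proof}

The advantage of $L(F)$ is that it changes very little with the multiplicities.

\begin{lem}\label{step}
Let $h\in A$ be a product of distinct factors $f_i$ having the same multiplicity $m_i=m$. Then
$L(Fh)/L(F)$ is isomorphic to $\Omega^\bullet/h\Omega^\bullet$, with differential
$-(m+k)\,df\wedge$ in degree $k$.
\end{lem}

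\begin{proof}
For $\eta\in\Omega^k$ we have
\[
d\Big(\frac{\eta}{ehf^k}\Big)=\frac{f\,d\eta-\big(f\,d\log(eh)+k\,df\big)\wedge\eta}{ehf^{k+1}} .
\]
Write $f=hg$ and $eh=h^me_1$, where $e_1$ is a product of factors of $g$. Then
$f\,d\log(eh)=mg\,dh+h\,(g\,de_1/e_1)$, which is congruent to $m\,df$ modulo $h$.
\end{proof}

Since $m+k\neq0$, this quotient has the same cohomology as $C(h)$.

\medskip\noindent{\bf Flat germs.}
Let $A=\E$, and let $\E^\flat$ be the ideal of germs which are flat at $0$. Near $0$, the real
zero set of $f$ consists of the origin and finitely many {\bf half-branches} (possibly none).
Each is a graph $y=\varphi_j(x)$ over a small interval $x>0$ or $x<0$, where $\varphi_j$ is a
convergent Puiseux series in $|x|$.

We use the following theorem of \L ojasiewicz and Malgrange [Ma, Ch.~VI, \S1]: {\it a smooth
function is a smooth multiple of an analytic function $f$ as soon as, at every point, its Taylor
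series is a multiple of that of $f$.}

\begin{lem}\label{flat}
1. If $a\in\E^\flat$ vanishes on all half-branches, then $a\in f\E^\flat$.

2. For each half-branch, let $a_j(x)$ be a smooth function on the corresponding interval, all of
whose derivatives are $O(|x|^N)$ for every $N$. Then there is $a\in\E^\flat$ such that
$a(x,\varphi_j(x))=a_j(x)$ for all $j$.
\end{lem}

\begin{proof}
1. The Taylor series of $a$ at $0$ is zero, and $f$ is regular at its other zeros. So $a=fa'$
with $a'$ smooth. As $\R[[x,y]]$ is a domain, $a'$ is flat.

2. For $x>0$, put
\[
a(x,y)=\sum_j a_j(x)\prod_{k\ne j}\frac{y-\varphi_k(x)}{\varphi_j(x)-\varphi_k(x)},
\]
where the indices run over the half-branches lying above $x>0$. Do the same for $x<0$. Each
derivative of $\varphi_k$ and of $1/(\varphi_j-\varphi_k)$ is bounded by a power of $1/|x|$.
Hence $a$ extends smoothly by $0$ to the line $x=0$, and it is flat there.
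\end{proof}

\begin{prop}\label{taylor}
Taking Taylor series induces an isomorphism from the cohomology of $L(F)$ over $\E$ to its
cohomology over $\R[[x,y]]$.
\end{prop}

\begin{proof}
By Borel's theorem this map of complexes is onto. We must show that its kernel $L^\flat(F)$,
formed by the fractions with flat numerator, is acyclic.

The analytic function $q=f_x^2+f_y^2$ is positive away from $0$. By the \L ojasiewicz inequality,
division by $q$ preserves $\E^\flat$. So the contraction with
$V=(f_x\partial_x+f_y\partial_y)/q$ acts $\E$-linearly on flat forms, and
\begin{equation}\label{homot}
\eta=\iota_V(df\wedge\eta)+df\wedge\iota_V\eta .
\end{equation}
By (\ref{homot}) and the computation of Lemma \ref{step}, $L^\flat(Fh)/L^\flat(F)$ is acyclic for
every real irreducible factor $h$ of $f$. We may therefore assume that $F=f$. We shall use that
the radial primitive of a closed flat form is flat.

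\smallskip\noindent\underline{Degree 0.} A flat constant is zero.

\smallskip\noindent\underline{Degree 1.} Let $\eta$ be flat with $d(\eta/f)=0$, that is,
$df\wedge\eta=f\,d\eta$. By (\ref{homot}), $\eta=\rho\,df+f\beta$, where $\rho=\iota_V\eta$ and
$\beta=\iota_Vd\eta$ are flat. Then $d\rho\wedge df+f\,d\beta=0$, so $\rho$ is constant on each
half-branch. Being flat, it vanishes there. By Lemma \ref{flat}, $\eta/f$ is a closed flat form,
so it has a flat primitive.

\smallskip\noindent\underline{Degree 2.} Let $\omega$ be a flat $2$-form and
$\eta=\iota_V\omega$. Then $\omega/f^2+d(\eta/f)=d\eta/f$. Write $d\eta=\beta\wedge df$ with
$\beta$ flat. Integrate $\beta$ from the origin along each half-branch. The resulting functions
satisfy the hypothesis of the second part of Lemma \ref{flat}, so they are the restrictions of a
flat germ $a$. The form $(\beta-da)\wedge df$ vanishes on the half-branches, so it equals
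$f\omega'$ with $\omega'$ flat. Thus $d\eta/f=d(a\,df/f)+\omega'$, and $\omega'$ has a flat
primitive.
\end{proof}

\section{Poisson cohomology}

Until the end of \S4.3, and unless otherwise stated, $F=uef$ is of analytic type and $F(0)=0$.
The real analytic and real formal complexes $L(F)$ become the complex ones after tensoring with
$\C$. By Proposition \ref{taylor}, it is thus enough to compute the cohomology of $L(F)$ over
$\C\{x,y\}$ and $\C[[x,y]]$.

\subsection{Computation of $H^1$}

The convergent case of the next lemma is due to Cerveau and Mattei [CM]. We give a proof which
covers the formal case too.

\begin{lem}\label{closed}
Let $A=\C\{x,y\}$ or $\C[[x,y]]$. Every closed form $\alpha\in\Omega^1[1/f]$ can be written
$\alpha=\lambda+dg$, with $\lambda\in\Lambda$ and $g\in A[1/f]$.
\end{lem}

\begin{proof}
We first allow poles along $x=0$. Let $\eta/f^k$ be closed, with $\eta\in\Omega^1[1/x]$ and
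$k\ge1$. Then $f\,d\eta=k\,df\wedge\eta$. By Lemma \ref{res}, $\eta=\rho\,df+f\beta$ with
$\rho\in A[1/x]$ and $\beta\in\Omega^1[1/x]$.

If $k\geq2$, adding $d\big(\rho f^{1-k}/(k-1)\big)$ lowers the order of the pole along $f$. If
$k=1$, Lemma \ref{res} shows that $\rho$ is equal to a constant $\lambda_i$ on each branch $C_i$.
Then $\eta/f-\sum\lambda_i\,df_i/f_i\in\Omega^1[1/x]$. By induction on $k$,
\[
\alpha=\lambda+dg+\beta,\qquad\lambda\in\Lambda,\quad g\in A[1/xf],\quad\beta\in\Omega^1[1/x].
\]

We now remove the poles along $x=0$. The $A$-module $B=A[1/f]+A[1/x]$ is stable under
$\partial_x$. It contains $g_x$, and it contains $x^kg$ for large $k$. If $k\ge1$ and
$x^kg\in B$, then
\[
kx^{k-1}g=\partial_x(x^kg)-x^kg_x\in B .
\]
Hence $g\in B$, say $g=g_1+g_2$ with $g_1\in A[1/f]$ and $g_2\in A[1/x]$. The closed form
$\alpha-\lambda-dg_1=dg_2+\beta$ lies in $\Omega^1[1/f]\cap\Omega^1[1/x]=\Omega^1$. It is
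therefore exact.
\end{proof}

\begin{theo}\label{H1}
In the analytic, formal and ${\cal C}^\infty$ cases, $H^1(L(F))=H^1(M)=\Lambda$, and the map
\[
\Lambda\oplus A/(e)\longrightarrow H^1(\Pi),\qquad
\Big(\sum\lambda_i\frac{df_i}{f_i},\,g\Big)\longmapsto
\Big[\sum\lambda_i\frac{F}{f_i}H_{f_i}+FH_{g/e}\Big]
\]
is an isomorphism.
\end{theo}

\begin{proof}
Work first over $\C\{x,y\}$ or $\C[[x,y]]$. If $g$ has a pole of order $k\geq1$ along $f_i$, then
$dg$ has a pole of order exactly $k+1$ along $f_i$. So $dg\in F^{-1}\Omega^1$ implies
$g\in e^{-1}A$. Likewise, $dg\in\Lambda$ implies $g\in A$, and then $dg=0$. With Lemma
\ref{closed}, this gives $H^1(L(F))=\Lambda$.

This equality then holds in all cases, and $H^1(M)=\Lambda$ follows by passing to the direct
limit. We conclude with Lemma \ref{KL}.
\end{proof}

\subsection{Computation of $H^2$}

We begin with a reduced germ, and then raise the multiplicities.

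\begin{lem}\label{reduced}
Let $A=\C\{x,y\}$ or $\C[[x,y]]$. There is an exact sequence
\[
0\to R/\tO\stackrel{d}{\to}O\sigma/\tOm\to H^2(L(f))\to A/(f,f_x,f_y)\to0,
\]
whose last two nonzero maps are $G\sigma\mapsto[G\nu/f]$ and $[G\nu/f^2]\mapsto G$. In particular
$\dim H^2(L(f))=2\delta$.
\end{lem}

\begin{proof}
We have $d(\eta/f)=d\eta/f-df\wedge\eta/f^2$. So the last map is well defined and onto, and its
kernel is the image of $f^{-1}\Omega^2$. This image is the quotient of $f^{-1}\Omega^2$ by the
forms $d(\eta/f)$ with $\eta\in\Omega^1$ and $df\wedge\eta\equiv0\bmod f$.

These forms include all of $\Omega^2=d\Omega^1$, which is the kernel of the surjection
$\Res\colon f^{-1}\Omega^2\to O\sigma$. By Lemma \ref{res}, their residues make up $dR$. So the
image is $O\sigma/dR$.

Finally, $d\tO=\tOm$, and an element $\rho\in R$ with $d\rho\in\tOm$ has no pole. This proves
exactness. The dimension is $\tau+\delta-(\tau-\delta)=2\delta$.
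\end{proof}

\begin{prop}\label{L}
In all cases $\dim H^2(L(F))=2\delta$. The natural maps from the analytic complex $L(F)$ to the
${\cal C}^\infty$ and formal ones induce isomorphisms in cohomology.
\end{prop}

\begin{proof}
We work over $\C\{x,y\}$ and $\C[[x,y]]$, and only degree two remains to be treated. For $F=f$,
use Lemma \ref{reduced}. The three other terms of its exact sequence are $A$-modules of finite
length which are unchanged by completion, so the five lemma gives the comparison.

Now let $h=f_i$. By Theorem \ref{H1}, the map $H^1(L(F))\to H^1(L(Fh))$ is bijective. Lemma
\ref{step} thus gives an exact sequence
\[
0\to H^1(C(h))\to H^2(L(F))\to H^2(L(Fh))\to H^2(C(h))\to0 .
\]
By Lemma \ref{koszul}, the two outer terms have the same finite dimension and are unchanged by
completion. So both assertions pass from $F$ to $Fh$, and we conclude by induction on $\sum m_i$.
The ${\cal C}^\infty$ case follows from Proposition \ref{taylor}.
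\end{proof}

\begin{theo}\label{H2}
In the analytic, formal and ${\cal C}^\infty$ cases, the map $G\,\biv\mapsto G$ induces exact
sequences
\begin{enumerate}
\item $\quad0\to\K^{2\delta}\to H^2(\Pi)\to A/(e)\to0$,
\item $\quad0\to\K^{\,b-1+\mu-\tau}\to H^2(\Pi)\to A/(F,F_x,F_y)\to0$.
\end{enumerate}
\end{theo}

\begin{proof}
The first sequence follows from Lemma \ref{KL} and Proposition \ref{L}.

For the second, write $\sum m_i(f/f_i)\,df_i=\theta_1dx+\theta_2dy$ and
$J=(f,\theta_1,\theta_2)$. Then $(F,F_x,F_y)=eJ$, and this ideal contains the coefficient of
every coboundary. The kernel that we want is that of the surjection
$H^2(L(F))\to eA/eJ\simeq A/J$. So it suffices to show that $\dim A/J=\tau$.

In the complex cases, the image of $J$ in $O$ is $m\cdot(f_x,f_y)O$, where $m=(m_1,\dots,m_b)$ is
a unit of $\tO$. Hence this image has the same codimension in $\tO$ as $(f_x,f_y)O$, and
$\dim A/J=\tau$. In particular $J$ contains a power of the maximal ideal, so the same equality
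holds in the real cases.
\end{proof}

\begin{cor}\label{finite}
Let $F\in A$ be any germ with $F(0)=0$, not necessarily of analytic type. Then $H^2(\Pi)$ is
finite-dimensional if and only if $F$ has finite codimension. In that case
\[
\dim H^0(\Pi)=1,\qquad\dim H^1(\Pi)=b,\qquad\dim H^2(\Pi)=2\delta=\mu+b-1 .
\]
\end{cor}

\begin{proof}
If $F$ has finite codimension, it is of analytic type and $e=1$. Otherwise its Taylor series
$\hat F$ is zero or has a multiple factor. Then $H^2(\Pi)$ maps onto the infinite-dimensional
space $\K[[x,y]]/(\hat F,\hat F_x,\hat F_y)$.
\end{proof}

\begin{rem}\label{basis}
For $F=f$, Lemma \ref{reduced} also gives a basis of $H^2(\Pi)$. Take the bivectors $u_j\,\biv$,
where the $u_j$ form a basis of $A/(f,f_x,f_y)$, together with the bivectors $v_k\Pi$, where the
$v_k\sigma$ form a basis of $O\sigma/dR$.
\end{rem}

\subsection{Products and brackets}

Let $P$ be the image of $\Lambda^2$ in $H^2(L(f))$, and let $B$ be a small ball centred at $0$ in
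$\C^2$. We use Grothendieck's comparison theorem [Gr]: {\it if $j\colon U\to S$ is the inclusion
of the complement of a hypersurface in a complex manifold, then the complex of meromorphic forms
with poles on the hypersurface is quasi-isomorphic to $Rj_*\C$; and the regular forms on a smooth
affine variety compute its complex cohomology.}

\begin{lem}\label{P}
In all cases $\dim P=b-1$, and the map $P\to H^2(M)$ is bijective.
\end{lem}

\begin{proof}
By Proposition \ref{L} and passage to the direct limit, we may assume that $A=\C\{x,y\}$. Then
$H^2(M)=H^2(B\setminus C,\C)$. The set $B\setminus C$ retracts onto the complement of a link with
$b$ components in $S^3$. By Alexander duality, $\dim H^2(M)=b-1$.

Let $\omega\in\Lambda^2$. Its integral over the tube around a small circle $|t_j|={\rm const}$ of
$C_j$ is $\pm(2\pi i)^2r_j(\omega)$. So $r(\omega)=0$ if $\omega$ is exact in $M$. Conversely, if
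$r(\omega)=0$, then $\Res\omega\in\tOm$ by Lemma \ref{wedge}, and $\omega$ is exact in $L(f)$ by
Lemma \ref{reduced}. Hence $P\simeq\Lambda^2/\ker r$ injects into $H^2(M)$. It has dimension
$b-1$ by Lemma \ref{wedge}.
\end{proof}

Since $\Lambda^2\subset F^{-1}\Omega^2$, the space $P$ embeds in the kernel in part 2 of Theorem
\ref{H2}. It fills this kernel if and only if $f$ is quasihomogeneous in suitable coordinates.
Thus the hypothesis of quasihomogeneity in [PS, Theorem 4.7] is also necessary for the conclusion
of that theorem.

\begin{theo}\label{gerst}
Suppose that $F$ has finite codimension.
\begin{enumerate}
\item The complexified graded algebra $H^\bullet(\Pi)$ is the direct sum of the subalgebra
$H^\bullet(B\setminus C,\C)$ and a space of dimension $\mu$ in degree two. Its product is given
by (\ref{cup}).
\item The Schouten bracket vanishes on $H^1(\Pi)\times H^1(\Pi)$.
\item A class of $H^1(\Pi)$ acts trivially on $H^2(\Pi)$ if and only if it is a multiple of the
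modular class $[H_F]$. So all brackets vanish if and only if $b=1$.
\end{enumerate}
\end{theo}

\begin{proof}
By Proposition \ref{taylor} and complexification, we may assume that $A=\C\{x,y\}$ or
$\C[[x,y]]$. The first part follows from Lemma \ref{P} and Corollary \ref{finite}, since $\Phi$
is multiplicative.

For $\alpha\in\Lambda$, put $X_\alpha=\Phi^{-1}(\alpha)$. This field preserves $\nu/F$, so
$\Phi([X_\alpha,X_\beta])=d(\beta(X_\alpha))$ for $\beta\in\Lambda$. Now
$\beta(X_\alpha)\nu=F\beta\wedge\alpha$ has no pole. This proves the second part.

We have $[H_F,G\,\biv]=-d_\Pi H_G$, so $[H_F]$ acts trivially. Conversely, suppose that
$[X_\alpha,\biv]=-(\dv X_\alpha)\,\biv$ is a coboundary. Then $\dv X_\alpha\in(f,f_x,f_y)$, so
$(\dv X_\alpha)\sigma\in\tOm$. On the other hand $(\dv X_\alpha)\nu=dF\wedge\alpha$ with $F=uf$.
Hence
\[
(\dv X_\alpha)\sigma=-u\Res(\alpha\wedge df/f)+\Res(du\wedge\alpha),
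\]
and the last term has no pole. So $r(\alpha\wedge df/f)=0$. By Lemma \ref{wedge}, $\alpha$ is a
multiple of $df/f$, which is cohomologous to $dF/F=\Phi(H_F)$.
\end{proof}

\subsection{Poisson surfaces}

Let $S$ be a connected second countable surface without boundary, with a Poisson structure $\Pi$.
We consider two situations:
\begin{itemize}
\item[(a)] $S$ is a complex surface, and $\Pi$ is holomorphic and not identically zero;
\item[(b)] $S$ is a real surface, and $\Pi$ is ${\cal C}^\infty$ with all its germs of analytic
type.
\end{itemize}
Let $\cO$ be the sheaf of holomorphic, respectively smooth, functions. We denote by
$H^\bullet(S,\Pi)$ the hypercohomology of the sheaf of Poisson complexes. In case (b) these
sheaves are fine, so this is the usual Poisson cohomology.

The local ideals $(f)$ and $(e)$ glue to sheaves of ideals. In case (b), this is because the
theorem of \L ojasiewicz and Malgrange describes $(f)$ without coordinates: it consists of the
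functions whose Taylor series lies, at each point, in the radical of the ideal generated by that
of $F$. So the complexes $K(F)$, $L(F)$, $M$ are the stalks of complexes of sheaves $\cK$, $\cL$,
$\cM$. We put
\[
\cN=e^{-1}\cO/\cO,\qquad\cN'={\textstyle\bigwedge^2}T_S\big/e{\textstyle\bigwedge^2}T_S .
\]
Both vanish if all germs of $\Pi$ have finite codimension. In case (a), with the notation of the
introduction, $\cN=\cO_E(E)$ and $\cN'=\cO_E(D)$.

Let $\Sigma$ be the closed discrete set of points where $f$ and $df$ vanish. The invariants of
$f$ at $p\in\Sigma$ are written $\mu_p$, $\delta_p$, $b_p$, $s_p$.

\begin{theo}\label{global}
In cases (a) and (b), for every $k$,
\[
H^k(S,\Pi)\simeq\HH^k(S,\cM)\oplus H^{k-1}(S,\cN)\oplus H^{k-2}(S,\cN')\oplus T^k,
\]
where $T^2=\prod_{p\in\Sigma}\K^{\mu_p}$ and $T^k=0$ for $k\neq2$. In case (a),
$\HH^k(S,\cM)=H^k(S\setminus D,\C)$.
\end{theo}

\begin{proof}
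Define a subcomplex $\cP$ of $\cK$ as follows. We take $\cP^0=\cO$ and $\cP^1=f^{-1}\Omega^1$.
The sections of $\cP^2$ are the sections of $f^{-2}\Omega^2$ whose class at each $p\in\Sigma$
belongs to the space $P$ at that point.

By Theorem \ref{H1} and Lemma \ref{P}, the composite $\cP\subset\cK\subset\cM$ is a
quasi-isomorphism. So $\cH^q(\cP)$ is a direct summand of $\cH^q(\cK)$. If $\cQ=\cK/\cP$, the map
$\cK\to\cM\oplus\cQ$ is therefore a quasi-isomorphism.

We have $\cH^0(\cQ)=0$, and $d$ identifies $\cN$ with $\cH^1(\cQ)$ by Theorem \ref{H1}. By
Theorem \ref{H2}, $\cH^2(\cQ)$ maps onto $\cN'$. The kernel is supported on $\Sigma$, and its
stalk at $p$ has dimension $2\delta_p-(b_p-1)=\mu_p$. This kernel has no higher cohomology, so
\[
H^j(S,\cH^2(\cQ))\simeq H^j(S,\cN')\oplus T^{j+2}.
\]

Finally, $H^j(S,\cN)=0$ for $j\geq2$. Indeed, $\cN$ is a coherent sheaf supported on a curve in
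case (a), and a fine sheaf in case (b). So the spectral sequence
$H^j(S,\cH^q(\cQ))\Rightarrow\HH^{j+q}(S,\cQ)$ degenerates, which gives the formula. The last
assertion is Grothendieck's theorem.
\end{proof}

\begin{cor}\label{poly}
Let $F=ef\in\C[x,y]$ be any nonzero polynomial, where $f$ is the product of its distinct
irreducible factors. Let $U=\{F\neq0\}\subset\C^2$. The cohomology of $F\,\biv$, computed with
polynomial multivectors, is given by $H^0=\C$ and
\[
H^1\simeq H^1(U,\C)\oplus\C[x,y]/(e),\qquad
H^2\simeq H^2(U,\C)\oplus\C^{\sum\mu_p}\oplus\C[x,y]/(e).
\]
\end{cor}

\begin{proof}
Let $L_{\rm pol}\subset M_{\rm pol}$ be the complexes $L(F)\subset M$ formed over $\C[x,y]$.
Lemmas \ref{KL} and \ref{step} hold for them, with the same proofs. So it suffices to show that
$H^k(L_{\rm pol})\simeq H^k(U,\C)\oplus T^k$. The proof of Theorem \ref{global}, with $\cL$ in
place of $\cK$, gives this formula for $\HH^k(\C^2,\cL)$.

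By Lemma \ref{step}, $M_{\rm pol}/L_{\rm pol}$ has an exhaustive filtration whose quotients are
Koszul complexes of $df$ modulo irreducible factors of $f$. Their cohomology modules have finite
length and are supported on the finite set $\Sigma$, so they are unchanged on passing to analytic
germs. Hence
\[
H^\bullet(M_{\rm pol}/L_{\rm pol})\simeq\bigoplus_{p\in\Sigma}H^\bullet\big((\cM/\cL)_p\big)
=\HH^\bullet(\C^2,\cM/\cL).
\]
Also $H^\bullet(M_{\rm pol})\simeq\HH^\bullet(\C^2,\cM)$ by Grothendieck's theorem. The five
lemma gives $H^\bullet(L_{\rm pol})\simeq\HH^\bullet(\C^2,\cL)$.
\end{proof}

It remains to compute $\HH^\bullet(S,\cM)$ in case (b). Fix coordinates as in section 2 at each
point of $\Sigma$. Let $\pi\colon\tZ\to S$ be the one-dimensional manifold obtained from the zero
set of $\Pi$ by separating the real branches at these points and discarding the isolated points.

A non-real factor $f_i$ at $p$ is a map from a neighbourhood of $p$ to $\C$ which vanishes only
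at $p$. Let $w(f_i)$ be its winding number around $p$. Let $W=\prod_p\R^{2s_p}$, where
$\R^{2s_p}$ is spanned by the forms $d\log|f_i|$ and $d\arg f_i$ of the conjugate pairs at $p$.
If $S$ is compact and orientable, we orient it and define $w\colon W\to H^2(S,\R)=\R$ by
\[
d\log|f_i|\mapsto0,\qquad d\arg f_i\mapsto w(f_i).
\]
Otherwise $H^2(S,\R)=0$, and we put $w=0$.

\begin{theo}\label{real}
In case (b), $H^0(S,\Pi)=\R$ and
\begin{align*}
H^1(S,\Pi)&\simeq H^1(S,\R)\oplus H^0(\tZ,\R)\oplus\ker w\oplus\Gamma(S,\cN),\\
H^2(S,\Pi)&\simeq\coker w\oplus H^1(\tZ,\R)\oplus\prod_{p\in\Sigma}\R^{2\delta_p}\oplus\Gamma(S,\cN').
\end{align*}
\end{theo}

\begin{proof}
We compute $\HH^\bullet(S,\cM)$ by means of $\cP$. We have $\cH^0(\cP)=\R$, and $\cH^2(\cP)$ is
supported on $\Sigma$ with stalks of dimension $b_p-1$.

By Theorem \ref{H1}, $\cH^1(\cP)$ is the sum of two sheaves. The classes $df_i/f_i$ of the real
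branches do not depend on the equations chosen, and they span a copy of $\pi_*\R_{\tZ}$. The
forms attached to the conjugate pairs at $p$ are smooth and closed away from $p$. They span a
sheaf supported on $\Sigma$, whose space of sections is $W$.

In the spectral sequence of hypercohomology, the only differential which can be nonzero is
\[
d_2\colon H^0(\tZ,\R)\oplus W\longrightarrow H^2(S,\R).
\]
We may assume that $S$ is compact and oriented. Represent a section of $\cH^1(\cP)$ by a global
section $\alpha$ of $\cP^1$ which differs locally by a smooth form from a closed representative.
Then $d\alpha$ is smooth, and the image of the section under $d_2$ is $\pm[d\alpha]$.

A section of $\pi_*\R_{\tZ}$ is locally represented by $dg_a$, where
$g_a=\sum\lambda_i\log|f_i|$. Choose the cover so that its overlaps avoid $\Sigma$. The
differences $g_a-g_{a'}$ are then smooth. With a partition of unity $(\chi_a)$ we can take
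$\alpha=d(\sum\chi_ag_a)$, which is closed.

Let $\chi$ be a cut-off function equal to $1$ near $p$. For $d\log|f_i|$ we take the closed form
$d(\chi\log|f_i|)$. For $d\arg f_i$ we take $\alpha=\chi\,d\arg f_i$, and Stokes' formula gives
$\int_Sd\alpha=-2\pi w(f_i)$.

So $d_2$ vanishes on $H^0(\tZ,\R)$ and equals $\pm2\pi w$ on $W$. We conclude with Theorem
\ref{global}, using $\mu_p+b_p-1=2\delta_p$ and the fact that $\cN$ and $\cN'$ are fine.
\end{proof}

\begin{cor}\label{compact}
Let $\Pi$ be any ${\cal C}^\infty$ Poisson structure on a compact connected surface $S$. Its
cohomology is finite-dimensional if and only if all its zeros have finite codimension. In that
case, let $n$ be the number of circles of $\tZ$ and let $\epsilon\in\{0,1\}$ be the rank of $w$.
Then
\begin{align*}
\dim H^1(S,\Pi)&=\dim H^1(S,\R)+n+2\sum s_p-\epsilon,\\
\dim H^2(S,\Pi)&=\dim H^2(S,\R)+n+2\sum\delta_p-\epsilon .
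\end{align*}
\end{cor}

\begin{proof}
Every germ of bivector extends to $S$, so $H^2(S,\Pi)$ maps onto the $H^2$ of each germ of $\Pi$.
Apply Corollary \ref{finite} and Theorem \ref{real}.
\end{proof}

When $\Sigma$ is empty and $S$ is oriented, this is Radko's result [R].

\subsection{Examples}

\noindent{\it Quasihomogeneous germs.} Corollary \ref{finite} gives back the dimensions $r+1$ and
$r+c$ of [Mo1], where $c=\mu$ and $r=b-1$. For $D_{2p+1}$, that is $f=x^2y+y^{2p}$, we get
$\dim H^2=2p+2$. (The value $2p+3$ in the preprint of [Mo1] comes from counting $y^{2p}$, which
lies in the Jacobian ideal.)

\medskip\noindent{\it The singularity $W_{12}$.} Let $F=f=x^4+y^5+x^2y^3$. Here $b=1$, $\mu=12$
and $\tau=11$, so $\dim H^1=1$ and $\dim H^2=12$.

On the normalisation, $x$, $y$, $\sigma$ have orders $5$, $4$, $-12$. If $\sigma=d\rho$ with
$\rho\in R$, then $\rho$ has order $-11$. Since $5xf_x+4yf_y=20f+2x^2y^3$, the ring $O$ would
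contain $\rho x^2y^3$, which has order $11$. But $11$ is not in the semigroup of the branch,
which is generated by $4$ and $5$. By Remark \ref{basis}, a basis of $H^2$ is thus formed by
$\Pi$ itself and the bivectors $x^iy^j\,\biv$ with $i\le2$, $j\le3$ and $(i,j)\ne(2,3)$.

\medskip\noindent{\it A triple line.} The structure $\biv$ extends to $\C\mathbb P^2$, where it
vanishes to order three on the line $\ell$ at infinity. Here $E=2\ell$ and $S\setminus D=\C^2$.
Theorem \ref{global} gives $\dim H^1=h^0(\cO_{2\ell}(2))=5$ and
$\dim H^2=h^0(\cO_{2\ell}(3))=7$.

\medskip\noindent{\it A sphere with one zero.} Suppose that $\Pi$ on $S^2$ has a single zero,
where $F=x^2+y^{2k}$. Then $n=0$, $s_p=1$ and $\delta_p=k$. The winding number of $x+iy^k$ is
$\pm1$ for odd $k$ and $0$ for even $k$. So $(\dim H^1,\dim H^2)$ is $(1,2k)$ for odd $k$, and
$(2,2k+1)$ for even $k$.

\medskip\noindent{\it A germ which is not of analytic type.} Let $\psi(y)=e^{-1/y^2}$ and
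$F=x(x-\psi(y))$. The Taylor series of $F$ is $x^2$, for which $H^1$ is infinite-dimensional. We
show that nevertheless $\dim H^1(\Pi)=3$.

A cocycle is a closed form $\eta/F$ with $\eta$ smooth. Along each of the four half-branches,
$\eta$ is a constant multiple of $dF$, as in the proof of Proposition \ref{taylor}. Call these
constants $\lambda_0^\pm$ on $x=0$ and $\lambda_1^\pm$ on $x=\psi$, according to the sign of $y$.
They vanish for a coboundary. Conversely, if they vanish, then $\eta$ is divisible by $x$ and
then by $x-\psi$, so $\eta/F$ is smooth and exact.

If $a$ is the coefficient of $dx$ in $\eta$, then
\[
\lambda_0^\pm+\lambda_1^\pm=\frac{a(\psi(y),y)-a(0,y)}{\psi(y)}\qquad\text{for }\pm y>0 .
\]
Letting $y\to0$, we see that both sums equal $a_x(0,0)$. Hence $\dim H^1\le3$.

Let $\psi_\pm$ be equal to $\psi$ for $\pm y>0$ and to $0$ elsewhere. Then
$F=(x-\psi_+)(x-\psi_-)$. The cocycles $d\log|x|$, $d\log|x-\psi|$ and $d\log|x-\psi_+|$ give the
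values $(1,0,1,0)$, $(0,1,0,1)$ and $(0,1,1,0)$ of
$(\lambda_0^+,\lambda_1^+,\lambda_0^-,\lambda_1^-)$, so their classes are independent.

\end{document}
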